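\documentclass[reqno]{amsart}
\usepackage[scale=0.75,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\JJ{\mathbb J}
\def\MM{\mathcal M}
\def\NN{\mathcal N}
\def\HH{\mathcal H}
\def\KK{\mathcal K}
\def\CC{\mathcal C}
\def\GG{\mathcal G}
\def\ty{\mathsf t}
\def\one{\mathbf 1}
\DeclareMathOperator{\diver}{div}

\title[Sharp non-uniqueness for autonomous Hamiltonians]{The sharp range of non-uniqueness for autonomous Hamiltonian vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $d\ge4$ be even. We find all exponents $p,r<\infty$ and $s\le\infty$ for which the continuity equation of an autonomous Hamiltonian $H\in W^{2,r}\cap W^{1,s}(\T^d)$ can have non-unique solutions in $L^p$. This happens exactly when $\frac1p+\frac1r>1+\frac1{np}$ or $(p,r)=(1,n)$, where $n=d-1$ if $s<2p'$ and $n=d-2$ if $s\ge2p'$. The counterexamples are positive, while uniqueness holds without a sign condition. In the first regime the counterexamples lose energy, and in the second the Hamiltonian is $C^1$. In particular, for $C^1$ Hamiltonians in $W^{2,r}$, uniqueness of integral curves from almost every non-critical point is guaranteed if and only if $r>d-2$.
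\end{abstract}

\maketitle

\noindent{\sc MSC (2020): 35A02 - 35Q49 - 34A12 - 70H33.}

\section{Introduction}

Let $d\ge4$ be even, let $J$ be the standard symplectic matrix, and let $H:\T^d\to\R$ be a time-independent Sobolev function. We study Hamilton's equations
\begin{equation}\label{ode}
\dot\gamma(t)=J\nabla H(\gamma(t)),\qquad \gamma(0)=x,
\end{equation}
together with the continuity equation
\begin{equation}\label{ce}
\partial_t\rho+\diver(\rho J\nabla H)=0,\qquad \rho(0,\cdot)=\rho_0 .
\end{equation}

\begin{definition}
An \emph{integral curve} of a Borel field $v$ is a curve $\gamma\in AC([0,1];\T^d)$ with $\dot\gamma=v(\gamma)$ a.e. A \emph{solution} of \eqref{ce} is a distributional solution such that $\rho$ and $\rho\nabla H$ belong to $L^1((0,T)\times\T^d)$.
\end{definition}

We first recall what is known for time-dependent divergence-free fields in $W^{1,r}$ and densities in $L^p$. DiPerna and Lions \cite{DL} proved uniqueness for $\frac1p+\frac1r\le1$. Convex integration, brought to this problem by Modena and Sz\'ekelyhidi \cite{MSz}, gives counterexamples for $\frac1p+\frac1r>1+\frac1d$ \cite{MSa,BCDL}. The true threshold is the line
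\[
\frac1p+\frac1r=1+\frac1{dp}.
\]
Bru\`e, Colombo and De Lellis \cite{BCDL} proved uniqueness of nonnegative solutions below it. Bru\`e, Colombo and Kumar \cite{BCK}, building on \cite{Ku}, constructed counterexamples above it. Recently R.~Colombo and Sorella \cite{CS} and Huysmans \cite{Hu} extended uniqueness to signed solutions and to the line itself, except for $(p,r)=(1,d)$.

For autonomous Hamiltonians, Giri and Sorella \cite[Theorem 1.3]{GS} obtained non-unique positive solutions of \eqref{ce} under the condition
\begin{equation}\label{GS}
\frac1p+\frac1r>1+\frac1{d-1},\qquad 1<p<\infty .
\end{equation}
Their Hamiltonian lies in $W^{2,r}\cap W^{1,p'}$, where $p'$ is the dual exponent of $p$, but their density is controlled only in $L^1$. They deduced that for $r<d-1$ integral curves can be non-unique for a set of initial points of positive measure, and need not conserve $H$ \cite[Theorems 1.4 and 1.5]{GS}.

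We determine the exact range. It turns out that there are two thresholds, and the integrability of $\nabla H$ decides between them. Throughout the paper $p,r\in[1,\infty)$, $s\in[1,\infty]$, and
\[
n:=\begin{cases} d-1&\text{if } s<2p',\\ d-2&\text{if } s\ge 2p'.\end{cases}
\]

\begin{theorem}\label{t:non}
Assume that
\begin{equation}\label{range}
\frac1p+\frac1r>1+\frac1{np}\qquad\text{or}\qquad (p,r)=(1,n).
\end{equation}
Given $T>0$, there are a continuous $H\in W^{2,r}\cap W^{1,s}(\T^d)$ and a nonconstant solution $\rho\in C([0,T];L^p)$ of \eqref{ce} with $\rho_0=1$, $\rho\ge\frac12$ and $\rho\nabla H\in C([0,T];L^1)$. In addition:
\begin{itemize}
\item[(i)] if $s<2p'$, then $\int H\rho(T)\,dx<\int H\rho(0)\,dx$;
\item[(ii)] if $s\ge2p'$, then $H\in C^1(\T^d)$.
\end{itemize}
\end{theorem}

Taking $s=p'$, we enlarge the range \eqref{GS} for every $p>1$ and obtain a density in $L^p$. The next theorem shows that no further enlargement is possible.

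\begin{theorem}\label{t:uni}
Assume that \eqref{range} fails, and let $H\in W^{2,r}\cap W^{1,s}(\T^d)$. Then for each initial datum \eqref{ce} has at most one solution in $L^1((0,T);L^p)$. No sign condition is needed.
\end{theorem}

The exponent $2p'$ is the smallest for which H\"older's inequality controls $\int\rho|\nabla H|^2$. From this exponent on, energy is conserved (Lemma \ref{l:energy}), and mass has one direction fewer in which to concentrate. For \eqref{ode} we obtain the following consequences.

\begin{theorem}\label{t:ode}
\leavevmode
\begin{itemize}
\item[(i)] There is a continuous $H\in W^{2,d-1}(\T^d)$ with the following property. For every Borel $v=J\nabla H$ a.e., each point of a set of positive measure is the starting point of two integral curves of $v$, one of which satisfies $H(\gamma(1))<H(\gamma(0))$.
\item[(ii)] There is $H\in C^1\cap W^{2,d-2}(\T^d)$ such that, for every Borel $v=J\nabla H$ a.e., each point of a subset of $\{\nabla H\neq0\}$ of positive measure is the starting point of two integral curves of $v$.
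\item[(iii)] If $H\in C^1\cap W^{2,r}(\T^d)$ with $r>d-2$, then the continuous field $J\nabla H$ has exactly one integral curve starting from a.e.\ point of $\{\nabla H\ne0\}$.
\end{itemize}
\end{theorem}

The proofs rest on three ideas.
\begin{itemize}
\item From \cite{Ku,BCK} we borrow the idea of gathering mass along a tree of small cubes, and of closing the construction by a fixed point among rescaled copies. A smooth Hamiltonian flow, however, cannot carry a cube across energy levels. We therefore move the cubes by long chains of rescaled copies of the singular solution itself.
\item Each copy is placed in a nozzle that accelerates the flow. The nozzle amplifies the displacement made by the copy and shortens the time spent in it. Its cost in $W^{1,s}$ is affordable for every $s<2p'$.
\item For uniqueness we use forward-backward curves, as in \cite{AB,CC,CS}. As in \cite{CS}, a minimality property controls repeated passages, though we use almost minimal curves at each scale in place of optimal matchings. Time independence and conservation of energy each remove one direction of concentration. Only the second gain uses the Hamiltonian structure. The optimization of Hedberg \cite{He} then produces the weight $(\MM\rho)^{1-1/n}$, where $\MM$ is the maximal operator. The same weight with $n=d$ appears in \cite[Theorem 1.3]{Hu}.
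\end{itemize}

\section{Preliminary lemmas}

\subsection{Flows and decompositions}\label{s:facts}
We use three classical results.

\emph{The regular Lagrangian flow} \cite{DL}. A divergence-free $u\in W^{1,1}(\T^d;\R^d)$ has a flow $X:\R\times\T^d\to\T^d$. Each $X(t,\cdot)$ preserves Lebesgue measure, and for a.e.\ $x$ the curve $X(\cdot,x)$ solves $\dot X=u(X)$, $X(0)=x$. The flows of the mollifications of $u$ converge to $X$ locally in measure.

\emph{The superposition principle} \cite[Theorem 3.2]{A}. Let $v$ be Borel and let $\rho\ge0$ be a weakly continuous solution of $\partial_t\rho+\diver(\rho v)=0$ with $\rho,\rho v\in L^1$. Then there is a measure on the integral curves of $v$ whose marginal at each time $t$ is $\rho(t)$.

\emph{Smirnov's theorem} \cite[Theorem C]{Sm}. Let $\mathbf F$ be a finite vector measure on a Euclidean space whose divergence is a finite measure. Then there is a finite measure $\eta$ on Lipschitz curves $\zeta$, parametrized on $[0,1]$, with the following properties. The curves are a.e.\ tangent to $d\mathbf F/d|\mathbf F|$, we have $\int\zeta_\#(|\zeta'|dt)\,d\eta\le|\mathbf F|$, and the laws of $\zeta(0)$ and $\zeta(1)$ are $(\diver\mathbf F)^+$ and $(\diver\mathbf F)^-$. By an isometric embedding, the same holds on $\R\times\T^d$.

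\subsection{Maximal functions and content}
The centered maximal operator $\MM$ is bounded on $W^{1,r}$ for $1<r<\infty$ \cite{Ki}. At a Lebesgue point $y$ of $f\in W^{1,1}_{\rm loc}(\R^d)$ we have the standard estimate
\begin{equation}\label{pot}
\fint_{B_\delta(y)}|f-f(y)|\le C\int_{B_\delta(y)}\frac{|Df(x)|}{|x-y|^{d-1}}\,dx\le C\delta\,\MM|Df|(y).
\end{equation}
Consequently, for any two Lebesgue points,
\begin{equation}\label{lusin}
|f(x)-f(y)|\le C|x-y|\big(\MM|Df|(x)+\MM|Df|(y)\big).
\end{equation}
We write $\HH^1_\infty$ for the one-dimensional Hausdorff content. By Frostman's lemma \cite[Theorem 8.8]{Ma}, a bounded Borel set $E\subset\R^d$ carries a measure $\nu$ with $\nu(E)\ge c\,\HH^1_\infty(E)$ and $\nu(B_\ell(x))\le\ell$ for all $x$ and $\ell$. In particular $\nu\le C\HH^1$.

\subsection{Logarithmic cutoffs}
At the endpoints we use the fact that points have zero $n$-capacity in $\R^n$.

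\begin{lemma}\label{l:log}
For small $\epsilon>0$ there is $\Psi_\epsilon\in C^\infty(\R^n;\R^n)$, supported in $\{|y|\le\epsilon^{1/3}\}$, such that $\Psi_\epsilon(y)=y$ for $|y|\le\epsilon^{2/3}$, $|D\Psi_\epsilon|\le C$, and $\int|D^2\Psi_\epsilon|^n\le C|\log\epsilon|^{1-n}$.
\end{lemma}

\begin{proof}
Take $\Psi_\epsilon(y)=y\,\chi(\log|y|/\log\epsilon)$, with $\chi$ smooth, $\chi=0$ on $(-\infty,\frac13]$ and $\chi=1$ on $[\frac23,\infty)$. Then $D^2\Psi_\epsilon$ is supported in $\{\epsilon^{2/3}\le|y|\le\epsilon^{1/3}\}$ and bounded there by $C|y|^{-1}|\log\epsilon|^{-1}$.
\end{proof}

\section{Building blocks}

Permute the coordinates so that $x=(x_1,x_2,z)$ and $J\nabla H=(\partial_2H,-\partial_1H,J'\nabla_zH)$, where $J'$ is the symplectic matrix of $\R^{d-2}$. We treat the two values of $n$ together, working in $\R^{1+n}$ with coordinates $(x_1,y)$.
\begin{itemize}
\item \emph{Case A} ($n=d-1$). Here $y=(x_2,z)$ and $\JJ\nabla h:=J\nabla h$.
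\item \emph{Case B} ($n=d-2$). Here $y=z$ and $\JJ\nabla h:=(0,J'\nabla_zh)$. The variable $x_2$ is restored in Section \ref{s:torus}.
\end{itemize}
Our fields have the form $e_1+\JJ\nabla h$ and are divergence-free.

\subsection{Scalings}
A \emph{scaling} $S$ consists of a map $S(x_1,y)=x_0+(Lx_1,\ell y)$ with $L,\ell>0$, a speed $A>0$ and a density $m>0$. In Case A we require $L=\ell$. In Case B we require $A=1$ and $\ell\le L$. Put $V:=L\ell^n$. A scaling acts on Hamiltonians $h$, densities $\theta$ and distributions $f$ by
\[
h^S:=\frac{A\ell^2}{L}\,h\circ S^{-1},\qquad \theta^S:=m\,\theta\circ S^{-1},\qquad \langle S_*f,\varphi\rangle:=mA\ell^n\langle f,\varphi\circ S\rangle .
\]
Under composition the parameters $L,\ell,A,m$ multiply. In both cases $Ae_1+\JJ\nabla h^S=\frac AL\,DS\,(e_1+\JJ\nabla h)\circ S^{-1}$, and hence
\begin{equation}\label{cov}
\diver\big(\theta^S(Ae_1+\JJ\nabla h^S)\big)=S_*\diver\big(\theta(e_1+\JJ\nabla h)\big).
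\end{equation}
With $\|f\|_*:=\sup\{\langle f,\varphi\rangle:\varphi\in C_c^\infty,\ |\nabla\varphi|\le1\}$, we have
\begin{equation}\label{scal}
\begin{gathered}
\|\theta^S\|_{L^p}^p=m^pV\|\theta\|_{L^p}^p,\qquad
\|D^2h^S\|_{L^r}^r\le(A/L)^rV\|D^2h\|_{L^r}^r,\qquad
\|S_*f\|_*\le mAV\|f\|_*,\\
\|\nabla h^S\|_{L^s}\le\frac{A\ell}{L}V^{1/s}\|\nabla h\|_{L^s},\qquad
\|h^S\|_{L^\infty}=\frac{A\ell^2}L\|h\|_{L^\infty}.
\end{gathered}
\end{equation}

\subsection{Gates}
Fix integers $N,b\ge2$ and set
\[
Q:=[-\tfrac12,\tfrac12]^n,\qquad \Lambda:=16b,\qquad \mathsf B:=[0,\Lambda]\times Q,\qquad \Pi:=[-\tfrac14,\tfrac14]^n\cap\tfrac1{4b}\Z^n .
\]
For $F\subset\R^n$ let $[t,F]$ denote the uniform probability measure on $\{t\}\times F$.

A \emph{type} is a pair $\ty=(P_-,P_+)$ equal either to $(Q,\pi+Q/N)$ (\emph{contracting}) or to $(\pi+Q/N,Q)$ (\emph{expanding}), for some \emph{offset} $\pi\in\Pi$. It is \emph{concentric} if $\pi=0$. There are finitely many types. We put $\partial\ty:=[0,P_-]-[\Lambda,P_+]$. Our aim is to solve
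\begin{equation}\label{gate}
\diver\big(\theta(e_1+\JJ\nabla h)\big)=\partial\ty,\qquad\theta\ge0,\qquad h=\theta=0\ \text{ outside }\mathsf B.
\end{equation}
This describes a beam whose density changes by a factor $N^n$, which is impossible for smooth $h$. Our errors will be rescaled copies of this same problem.

\begin{definition}
A \emph{gate} is a pair $(\ty,S)$ of a type and a scaling. Its \emph{box} is $S\mathsf B$. A \emph{configuration} in a box $\Omega$ with \emph{source} $f$ is a triple $(h,\theta,\GG)$ with the following properties.
\begin{itemize}
\item $h$ is Lipschitz, $0\le\theta\in L^1$, and both vanish outside $\Omega$.
\item $\GG$ is a countable family of gates with $\sum_\GG mAV<\infty$. Their boxes lie in $\Omega$ and have disjoint interiors. A.e.\ in the box of a gate of speed $A$ we have $\theta=0$ and $e_1+\JJ\nabla h=Ae_1$.
\item $\diver(\theta(e_1+\JJ\nabla h))+\sum_{(\ty,S)\in\GG}S_*\partial\ty=f$.
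\end{itemize}
\end{definition}

\subsection{Relays}
Let $k\in\{1,b\}$ and $\pi\in\Pi$. Divide $Q$ into $k^n$ cubes $c+Q/k$, and let $F$ be the union of the cubes $c+(\pi+Q/N)/k$. Let $(F_-,F_+)$ be $(Q,F)$ (contracting case) or $(F,Q)$ (expanding case). We call the configuration in the next lemma a \emph{relay}.

\begin{lemma}\label{l:relay}
For every large integer $a$ there is a configuration in $[0,1]\times2Q$ with source $[0,F_-]-[1,F_+]$ such that $h$ is smooth, $\theta$ is bounded, $\GG$ is finite, and the gates satisfy
\[
\sum_\GG V\le Ca^{-2},\qquad m\le C,\qquad A\le a,\qquad A/L\le Ca^2,\qquad A\ell^2/L\le1 .
\]
In Case B they also satisfy $\ell/L\le1/a$. The constant $C$ depends only on $d,N,b$.
\end{lemma}

\begin{proof}
We describe the contracting case. For the expanding case, the inverse operations are performed in the opposite order. Put $Q':=[-\frac12,\frac12]^{d-2}$. In Case A let $\ell_0:=1/(ka)$ and give all gates speed $A=a$. In Case B let $\ell_0:=1/(ka^3)$ and give all gates $A=1$ and $L=a^{-2}$.

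We follow the beam that enters through $\{0\}\times Q$ with density $1$. Between gates it is carried by the smooth field defined below, with density constant along trajectories. This defines $\theta$, which is zero off the beam and inside the gates. The divergence of the flux of each piece of beam is its inflow minus its outflow, so the equation for the source follows by telescoping.

\emph{The slab $0\le x_1\le\frac15$.} In Case B the field is $e_1$. In Case A take a smooth $\alpha\ge1$, equal to $1$ near $0$ and $1$ and to $a$ on $[\frac15,\frac45]$, and use the Hamiltonian $\alpha(x_1)x_2$. Since it is conserved, the beam leaves this slab with speed $a$ and cross-section $[-\frac1{2a},\frac1{2a}]\times Q'$.

\emph{The slab $\frac15\le x_1\le\frac25$.} Tile the cross-section with cubes of side $\ell_0$. Send each through a contracting gate with $\ell=\ell_0$ and $m=1$. The offset of this gate has zero $z$-components and, in Case A, the same $x_2$-component as $\pi$. Then send the result through a concentric contracting gate with $\ell=\ell_0/N$ and $m=N^n$. The gates have length at most $\Lambda/a$, so they fit in the slab. The beam now consists of cubes of side $\ell_0/N^2$.

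\emph{The slab $\frac25\le x_1\le\frac35$.} The $z$-components $q$ of the centers of these cubes are the centers of a tiling of $Q'$ of mesh $\ell_0$. Let $q^*$ be the image of $q$ under the $z$-part of the piecewise homothety $Q\to F$. Put $q(x_1):=q+\omega(x_1)(q^*-q)$, where $\omega$ increases smoothly from $0$ to $1$ inside $(\frac25,\frac35)$. If two centers differ in some coordinate, their images differ in that coordinate by at least $\ell_0/N$, with the same sign. Hence the cubes $q(x_1)+\frac{\ell_0}NQ'$ have disjoint interiors, and by convexity they lie in $Q'$. Take $\chi\in C_c^\infty(\operatorname{int}Q')$ equal to $1$ near $Q'/2$, and add to the Hamiltonian
\[
\Phi(x_1,z):=A\sum_q\chi\Big(\frac{N(z-q(x_1))}{\ell_0}\Big)\,\big((J')^{-1}q'(x_1)\big)\cdot\big(z-q(x_1)\big).
\]
On the beam we have $\dot x_1=A$ and $\dot z=Aq'(x_1)$, so each cube is translated in $z$ from $q$ to $q^*$. In Case A the quantity $ax_2+\Phi$ is conserved and $|\Phi|\le C$. Thus $|x_2|\le C/a$ on the beam, and at the end of the slab $x_2$ has returned to its previous value.

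\emph{The slab $\frac35\le x_1\le1$.} Before $x_1=\frac45$, send each cube through a concentric expanding gate with $\ell=\ell_0/N$ and $m=N^n$. In Case B the cross-section is now $F$. In Case A it is $F$ compressed by the factor $a$ in $x_2$, and the Hamiltonian $\alpha(x_1)x_2$ undoes this compression on $[\frac45,1]$.

For large $a$ the beam and the gates lie in $[0,1]\times Q$. In Case B take $h=\Phi$. In Case A take for $h$ the function $(\alpha-1)x_2+\Phi$ multiplied by a cutoff in $y$ that equals $1$ near $Q$ and is supported in $2Q$. There are $3k(ka)^{n-1}$ gates with $V\le\ell_0^{n+1}$ in Case A, and $3\ell_0^{-n}$ gates with $V\le a^{-2}\ell_0^n$ in Case B. So $\sum V\le3a^{-2}$. The other bounds are immediate.
\end{proof}

\section{Iteration scheme}

If $p=1$ and $r<n$, we may increase $p$ slightly, keeping the strict inequality in \eqref{range} and, in Case A, the condition $s<2p'$. We may also increase $s$, so that
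\begin{equation}\label{wlog}
p'\le s<2p'\ \text{ in Case A},\qquad s=\infty\ \text{ in Case B}.
\end{equation}
We set aside the endpoint $(p,r)=(1,d-1)$ of Case A until Section \ref{s:endA}. At the endpoint $(p,r)=(1,d-2)$ of Case B we use only the two concentric types.

\begin{prop}\label{p:it}
Assume \eqref{range} and the reductions above. There are $N$ and $b$ such that every type $\ty$ has a configuration $(h^0_\ty,\theta^0_\ty,\GG_\ty)$ in $\mathsf B$, with source $\partial\ty$, satisfying:
\begin{itemize}
\item[(a)] $h^0_\ty\in W^{2,r}(\R^{1+n})$ and $\theta^0_\ty\in L^p$, and in Case B also $h^0_\ty\in C^1$;
\item[(b)] the sums of $m^pV$, of $(A/L)^rV$ and of $mAV$ over $\GG_\ty$ are at most $\frac12$, and in Case A so is the sum of $A^sV$;
\item[(c)] the numbers $A\ell^2/L$ are at most $\frac12$ and tend to $0$ along $\GG_\ty$, and in Case B the same holds for $\ell/L$.
\end{itemize}
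\end{prop}

Until Section \ref{s:endB} we assume $p>1$.

\subsection{Choice of the parameters}
Inequality \eqref{range} is equivalent to $n(p-1)(r-1)<n-r$, and $s<2p'$ is equivalent to $(p-1)(s-2)<2$. Hence every $\kappa$ slightly larger than $n(p-1)$ satisfies
\begin{equation}\label{kappa}
\kappa>n(p-1),\qquad \kappa(r-1)<n-r,\qquad\text{and, in Case A,}\quad\kappa(s-2)<2n .
\end{equation}
Choose such a $\kappa$ of the form $\log M/\log N$ with integers $M,N\ge2$. Let $b:=M$ in Case A and $b:=2M$ in Case B. For a large integer $j$ and for $i\ge0$ set
\[
a:=M^j,\qquad \epsilon_i:=N^{-2j-i},\qquad w_i:=\epsilon_ib^{-i},\qquad\text{so that}\quad \epsilon_i^\kappa=a^{-2}M^{-i}.
\]
Constants $C$ will not depend on $i$ or $j$.

A \emph{relay of level $i$} is the image of a relay under a scaling with
\[
(L,\ell,A,m)=(\epsilon_iM^{-i},\,w_i,\,1,\,\epsilon_i^{-n}).
\]
It carries the flux $mA\ell^n=b^{-in}$. A \emph{layer} of level $i$ is a family of $b^{in}$ such relays in a common slab of thickness $\epsilon_iM^{-i}$. For $k=1$, a contracting relay with offset $\pi$ followed by a concentric expanding relay translates a cube of side $w_i$ by $w_i\pi$. We call this operation a \emph{shift}.

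\subsection{Definition of the perturbation}\label{s:tree}
Let $P$ be one of the cubes $P_\pm$, and let $\beta\in\{1,1/N\}$ be its side. Divide $P$ into $b^{in}$ equal \emph{cells} of level $i$. Let $F_i(P)$ be the union of the cubes of side $w_i$ concentric with these cells. Put $\Xi:=\{-\frac{b-1}2,-\frac{b-3}2,\dots,\frac{b-1}2\}^n$.

We pass from $F_{i-1}(P)$ to $F_i(P)$ as follows. One layer of concentric contracting relays of level $i-1$, with $k=b$, replaces each cube $c+w_{i-1}Q$ by the cubes
\[
c+w_i(\nu\xi+Q),\qquad\xi\in\Xi,
\]
with $\nu=N$. Simultaneous shifts with offsets $\xi/(2b)\in\Pi$ increase $\nu$ by $1/(2b)$ and use two layers of level $i$. We repeat them until $\nu=\beta/\epsilon_i$. At that point the cubes form $F_i(P)$.

The boxes of the relays in one layer have disjoint interiors. For the first layer this follows from $2\epsilon_{i-1}\le\beta$. For the others, the cross-sections $c+w_i(\nu\xi+2Q)$ lie in the cubes $c+\nu w_i(\xi+Q)$, which have disjoint interiors and lie in the cell of level $i-1$ centered at $c$.

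Now place the following pieces one after another along the $x_1$-axis:
\begin{enumerate}
\item the inverses of all these operations for $P_-$, which lead through $\dots,F_1(P_-),F_0(P_-)$ and accumulate at $x_1=0$;
\item $1/\epsilon_0$ shifts of level $0$, which lead from $F_0(P_-)$ to $F_0(P_+)$, the offset being the difference of the centers of $P_+$ and $P_-$;
\item all the operations for $P_+$, which lead through $F_0(P_+),F_1(P_+),\dots$ and accumulate at some $x_1=\Lambda'$.
\end{enumerate}
The cross-sections of the boxes in (2) lie in $Q$ because $\epsilon_0\le\frac14$. There are $2+2/\epsilon_0$ layers of level $0$, and at most $8b/\epsilon_i$ layers of level $i\ge1$. Thus $\Lambda'\le3+8b\le\Lambda$.

Let $h^0_\ty$ be the sum of the Hamiltonians of all these relays, and let $\GG_\ty$ be the union of their gates. Let $\theta^0_\ty$ be the sum of their densities and of $|P_+|^{-1}\one_{[\Lambda',\Lambda]\times P_+}$.

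\section{Proof of Proposition \ref{p:it}}

\subsection{Estimates on the gates}
The factors $V$ of the relays of level $i$ add up to at most
\begin{equation}\label{vol}
C\epsilon_i^{-1}\,b^{in}\,\epsilon_iM^{-i}\,w_i^n=CM^{-i}\epsilon_i^n .
\end{equation}
By Lemma \ref{l:relay}, the gates inside these relays satisfy
\[
\sum V\le C\epsilon_i^{n+\kappa},\qquad m\le C\epsilon_i^{-n},\qquad A\le\epsilon_i^{-\kappa/2},\qquad A/L\le C\epsilon_i^{-1-\kappa}.
\]
Therefore
\begin{align*}
\sum_{\GG_\ty}m^pV&\le C\sum_i\epsilon_i^{\kappa-n(p-1)},&
\sum_{\GG_\ty}(A/L)^rV&\le C\sum_i\epsilon_i^{n-r-\kappa(r-1)},\\
\sum_{\GG_\ty}mAV&\le C\sum_i\epsilon_i^{\kappa/2},&
\sum_{\GG_\ty}A^sV&\le C\sum_i\epsilon_i^{n-\kappa(s-2)/2}\quad\text{(Case A)}.
\end{align*}
All four exponents are positive by \eqref{kappa}, so (b) holds for large $j$. Each level has finitely many gates. They satisfy $A\ell^2/L\le w_i$ and, in Case B, $\ell/L\le2^{-i}/a$. This gives (c). We now fix $j$.

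\subsection{Estimates on the Hamiltonian and the density}
Up to scaling, only finitely many relays occur. By \eqref{scal} and \eqref{vol},
\[
\|\theta^0_\ty\|_{L^p}^p\le C+C(a)\sum_i\epsilon_i^{\kappa-n(p-1)},\qquad
\|D^2h^0_\ty\|^r_{L^r}\le C(a)\sum_i\epsilon_i^{n-r-\kappa(r-1)},
\]
and the series defining $h^0_\ty$ converges in $W^{2,r}$. The Hamiltonians of level $i$ are bounded by $C(a)w_i$. Their gradients are bounded by $C(a)$ in Case A and by $C(a)2^{-i}$ in Case B. So $h^0_\ty$ is Lipschitz, and it is $C^1$ in Case B. This proves (a).

The sources of the layers between $F_i(P_-)$ and $F_i(P_+)$ telescope to $[t_i^-,F_i(P_-)]-[t_i^+,F_i(P_+)]$, with $t_i^-\to0$ and $t_i^+\to\Lambda'$. Each cell carries the same mass, so this converges weakly to $[0,P_-]-[\Lambda',P_+]$. Adding the final straight beam, we find that the source is $\partial\ty$.

\subsection{The endpoint in Case B}\label{s:endB}
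Let $p=1$ and $r=n=d-2$. Take $N=2$, $b=4$, $\epsilon_i:=2^{-4^{i+j}}$ and $w_i:=\epsilon_i4^{-i}$, and define $F_i(P)$ as before. The types are concentric, so $F_0(P_-)=F_0(P_+)$. We keep the arrangement of Section \ref{s:tree}, but pass from $F_i(P)$ to $F_{i+1}(P)$ in a different way.

First divide each cube $c+w_iQ$ into $4^n$ cubes of side $\ell_i:=w_i/4$. Reduce them to side $w_{i+1}=\epsilon_i^3\ell_i$ by finitely many consecutive layers $k=0,1,\dots$ of concentric contracting gates with
\[
\ell=2^{-k}\ell_i,\qquad L=2^{-i-k-5},\qquad m=(2^k/\epsilon_i)^n .
\]
In one such layer, $\sum mV=L$ and $\sum L^{-n}V=L^{1-n}/m\le C2^{i(n-1)-k}\epsilon_i^n$, while $\ell/L=8\epsilon_i2^{-i}$. The numbers $L$ of all layers, for both $P_-$ and $P_+$, add up to at most $\frac14$. Hence (b) and (c) hold for large $j$.

Next, in a slab of thickness $2^{-i}$, move the centers along $q(x_1)=c+\nu(x_1)\ell_i\xi$, $\xi\in\Xi$, where $\nu$ increases from $1$ to $\beta/\epsilon_i$ with a fixed smooth profile that is constant near its ends. Then $|q'|\le C2^{-i}$, $|q''|\le C$ and $|q'''|\le C2^i$. The cubes $q+\ell_iQ$ have disjoint interiors and stay in the cell centered at $c$. The Hamiltonian
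\[
h^0_\ty:=\sum_q\ell_i\,\big((J')^{-1}q'(x_1)\big)\cdot\Psi_{\epsilon_i^3}\Big(\frac{z-q(x_1)}{\ell_i}\Big)
\]
translates the cubes $q+w_{i+1}Q$ rigidly. In this slab $|\nabla h^0_\ty|\le C2^{-i}$, and on each cube $q+\ell_iQ$ we have $|D^2h^0_\ty|\le C2^{-i}\ell_i^{-1}|D^2\Psi_{\epsilon_i^3}|+C$. By Lemma \ref{l:log} and $n\ge2$, the integral of $|D^2h^0_\ty|^n$ over the slab is at most
\[
C2^{-i}\big(4^{in}2^{-in}4^{-i(n-1)}+1\big)\le C2^{-i}.
\]
Thus $h^0_\ty\in C^1\cap W^{2,n}$. The density has mass at most $1$ in each cross-section, so it is in $L^1$. The total length is at most $4+\Lambda/4\le\Lambda$, and the source is computed as before. This completes the proof of Proposition \ref{p:it}. \qed

\section{Proof of Theorem \ref{t:non}}

\subsection{The fixed point}
Consider the continuous functions $h\in W^{2,r}\cap W^{1,s}(\R^{1+n})$ that vanish outside $\mathsf B$ and, in Case B, are $C^1$. They form a Banach space with norm $\max\{\|D^2h\|_{L^r},\|\nabla h\|_{L^s},\|h\|_{L^\infty}\}$. We look for $h_\ty$ in this space and $\theta_\ty\in L^p(\mathsf B)$ such that, for every type $\ty$,
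\[
h_\ty=h^0_\ty+\sum_{(\ty',S)\in\GG_\ty}h_{\ty'}^S,\qquad
\theta_\ty=\theta^0_\ty+\sum_{(\ty',S)\in\GG_\ty}\theta_{\ty'}^S .
\]
The boxes have disjoint interiors. So \eqref{scal} and Proposition \ref{p:it} show that the series converge and that the right-hand sides define contractions, for the maximum of the norms over all types. Iterating from zero gives a solution with $\theta_\ty\ge0$.

By \eqref{wlog}, $\theta_\ty\nabla h_\ty\in L^1$. Hence $f_\ty:=\diver(\theta_\ty(e_1+\JJ\nabla h_\ty))-\partial\ty$ has $\|f_\ty\|_*<\infty$. By \eqref{cov} and the definition of a configuration, $f_\ty=\sum_{\GG_\ty}S_*f_{\ty'}$. Thus $\max_\ty\|f_\ty\|_*\le\frac12\max_\ty\|f_\ty\|_*$, and each $(h_\ty,\theta_\ty)$ solves \eqref{gate}.

\subsection{Time-dependent solutions on the torus}\label{s:torus}
Take the contracting type with offset $(-\frac14,0,\dots,0)$ in Case A, and with offset $0$ in Case B. Let $(h,\theta)$ solve \eqref{gate}. Let $\theta^1$ be $\theta$ extended by $\one_Q(y)$ for $x_1<0$ and by $N^n\one_{P_+}(y)$ for $x_1>\Lambda$, and let $\theta^2:=\one_Q(y)$. Both satisfy $\diver(\theta^k(e_1+\JJ\nabla h))=0$.

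In Case A put $H:=x_2+h$. In Case B put $H:=x_2+\chi(x_2)h(x_1,z)$, where $\chi\in C_c^\infty(\R)$ equals $1$ for $|x_2|\le2+\|h\|_{L^\infty}$. In that case we also multiply $\theta^k(x_1,z)$ by $\omega(x_2+h)$, where $\omega\in C_c^\infty((-1,1);[0,1])$ is not identically zero. This factor is $C^1$, is supported where $\chi=1$, and is annihilated by $J\nabla H\cdot\nabla$.

In both cases we now have $\diver(\theta^kJ\nabla H)=0$ in $\R^d$ and $\theta^2\le1$. Moreover, $J\nabla H=e_1$ outside a compact subset of $\{0\le x_1\le\Lambda\}$. The two densities agree for $x_1<0$, while for $x_1>\Lambda$ they are different profiles $g^k(x_2,z)$. Let $\varphi:=H$ in Case A and $\varphi:=-\one_{P_+}(z)$ in Case B. Then $\varphi$ is bounded on the supports of the $\theta^k$. For $x_1>\Lambda$ it does not depend on $x_1$, and $\int\varphi\,(g^1-g^2)\,dx_2\,dz=:-c_0<0$.

For large $T_0$, the function $\theta^k\one_{\{t-T_0-1<x_1<t+\Lambda\}}$ is a solution of finite mass on $[0,T_0]$, because both cuts travel in the region where the field is $e_1$. Apply the superposition principle to it and keep only the curves that start in $\{x_1<-1\}$. We obtain solutions $0\le\sigma^k(t)\le\theta^k$ with bounded support, and $\sigma^1=\sigma^2$ for $t\le1$. The discarded mass does not depend on $T_0$. Therefore
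\[
\int\varphi\,\big(\sigma^1(t)-\sigma^2(t)\big)\,dx=-c_0T_0+O(1)<0\qquad\text{for }T_0-1\le t\le T_0,
\]
once $T_0$ is large.

Extend $1+\frac12(\sigma^1-\sigma^2)$ by $1$ to negative times. Let $\rho$ be its convolution in time with a smooth probability density supported in $(0,1)$. Since $H$ is autonomous, $\rho$ solves \eqref{ce} on $[0,T_0]$. We have $\rho(0)=1$, $\rho\ge\frac12$ and $\int\varphi\,(\rho(T_0)-1)<0$. The bound $\sigma^k\le\theta^k$ shows that $\rho-1$ is continuous in time with values in $L^p$, and $(\rho-1)\nabla H$ with values in $L^1$.

Both $H-x_2$ and $\rho-1$ are supported in a fixed cube. Replace the term $x_2$ in $H$ by a smooth periodic function of $x_2$ that agrees with it near this cube. This transfers the example to a large torus. Rescaling space and multiplying $H$ by a positive constant, we obtain the unit torus and the final time $T$.

\subsection{The endpoint in Case A}\label{s:endA}
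It remains to treat $p=1$, $r=d-1$ and $s<\infty$. Here we run the scheme of \cite{MSz,GS} with the profiles of Lemma \ref{l:log}. For the time-dependent endpoint, compare \cite[Remark 1.2]{CS} and \cite[Conjecture 1.4]{Hu}.

Write $\|\cdot\|$ for the norm of $C([0,T];L^1)$. Let $(\rho,H,R)$ be smooth, with $u=J\nabla H$, $\partial_t\rho+\diver(\rho u)=-\diver R$, and $R=0$ near $t=0$. We claim that for every $\delta>0$ there is another such triple with $\tilde\rho(0)=\rho(0)$, $\tilde\rho\ge\rho-\delta$ and
\begin{equation}\label{ci}
\|\tilde H-H\|_{C^0\cap W^{1,s}\cap W^{2,d-1}}+\|\tilde\rho-\rho\|+\|\tilde R\|\le\delta,\qquad
\|\tilde\rho\tilde u-\rho u\|\le C(d)(\|R\|+\delta).
\end{equation}

Let $\omega(t)\in[0,1]$ be smooth, vanish near $0$, and equal $1$ whenever $R(t)\ne0$. For $\xi\in\{\pm e_1,\dots,\pm e_d\}$ put $a_\xi:=\frac12\big(\omega\sqrt{(R\cdot\xi)^2+\delta^2}+R\cdot\xi\big)\ge0$, so that $\sum_\xi a_\xi\xi=R$. Choose disjoint closed lines in $\T^d$, one parallel to each $\xi$. Let $y_\xi\in\xi^\perp$ be the displacement from the corresponding line. Since $J^{-1}\xi\in\xi^\perp$, the function $h_\xi:=(J^{-1}\xi)\cdot\Psi_\epsilon(y_\xi)$ satisfies $J\nabla h_\xi=\xi$ for $|y_\xi|<\epsilon^{2/3}$. Let $\Theta_\xi\ge0$ be a smooth function of $y_\xi$, supported in that set, with mean $1$. For $A>0$ and $\lambda\in\mathbb N$ set
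\[
\tilde H:=H+\frac A\lambda\sum_\xi h_\xi(\lambda x),\qquad
\vartheta:=\frac1A\sum_\xi a_\xi\Theta_\xi(\lambda x),\qquad
\tilde\rho:=\rho+\vartheta-\int\vartheta\,dx,\qquad w:=\tilde u-u .
\]
For small $\epsilon$ the supports of the $h_\xi$ are disjoint, so $\vartheta w=\sum_\xi a_\xi\Theta_\xi(\lambda x)\xi$. With $f_\xi:=\xi\cdot\nabla a_\xi$ we get
\[
\partial_t\tilde\rho+\diver(\tilde\rho\tilde u)=\partial_t\Big(\vartheta-\int\vartheta\Big)+\diver(\vartheta u+\rho w)+\sum_\xi f_\xi\,\big(\Theta_\xi(\lambda x)-1\big),
\]
and each term in the last sum has mean zero. The operator $\nabla\Delta^{-1}$ is bounded on $L^1(\T^d)$, so $Z_\xi:=(\nabla\Delta^{-1}(\Theta_\xi-1))(\lambda x)$ is bounded in $L^1$ uniformly in $\epsilon$ and $\lambda$. We may take
\[
-\tilde R:=\nabla\Delta^{-1}\partial_t\Big(\vartheta-\int\vartheta\Big)+\vartheta u+\rho w+\frac1\lambda\sum_\xi\big(f_\xi Z_\xi-\nabla\Delta^{-1}(\nabla f_\xi\cdot Z_\xi)\big).
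\]
With $C$ independent of $A,\lambda,\epsilon$,
\[
\|\vartheta\|\le \frac CA,\qquad\|\tilde R\|\le \frac CA+\frac C\lambda+C\|w\|_{L^1},\qquad\|\vartheta w\|\le\sum_\xi\|a_\xi\|+\frac C\lambda .
\]
By Lemma \ref{l:log}, $h_\xi\to0$ in $C^0\cap W^{1,s}\cap W^{2,d-1}$ as $\epsilon\to0$. Choosing first $A$ and $\lambda$ large and then $\epsilon$ small proves the claim.

Start from $H=\cos2\pi x_1$, $\rho=1-\frac14\chi(t)\cos2\pi x_1$ and $R=\frac{\chi'(t)}{8\pi}\sin(2\pi x_1)e_1$, where $0\le\chi\le1$ is smooth, vanishes near $0$, and has $\chi(T)=1$. This triple has $\rho\ge\frac34$ and $\int H(\rho(T)-\rho(0))=-\frac18$. Iterate \eqref{ci} with tolerances whose sum is small. The limit has all the required properties. \qed

\section{Proof of Theorem \ref{t:uni}}

If \eqref{range} fails, then $r>1$. Fix Borel representatives of $H\in W^{2,r}$ and $u=J\nabla H$, and put
\[
U:=1+\MM|u|\in W^{1,r},\qquad G:=|Du|+|\nabla U|\in L^r .
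\]
A point is \emph{good} if it is a Lebesgue point of $H$, $u$ and $U$. At good points $|u|\le U$.

A \emph{path} is an absolutely continuous map $(\tau,\gamma):[0,1]\to\R\times\T^d$ with $\tau(0)=0$ and $\gamma'=\tau'u(\gamma)$ a.e. The \emph{occupation measure} of a finite measure $\eta$ on paths is $\mu:=\int\gamma_\#(|\tau'|dt)\,d\eta$.

\begin{prop}\label{p:path}
Let $\eta$ be a finite measure on paths such that the law of $\gamma(0)$ is absolutely continuous and $\mu$ is finite. Assume one of the following:
\begin{itemize}
\item[(a)] the hypotheses of Theorem \ref{t:uni} hold and $\mu\in L^p$;
\item[(b)] $H\in C^1$, $u$ is continuous, $r>n=d-2$, and $u(\gamma(0))\ne0$ for $\eta$-a.e.\ path.
\end{itemize}
Then $\eta$-a.e.\ path satisfies $\gamma(t)=X(\tau(t),\gamma(0))$ for all $t$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{t:uni}]
Let $\rho$ be a solution with zero initial datum. For a.e.\ $T'$, the divergence of the measure $(\rho,\rho u)\one_{(0,T')}$ on $\R\times\T^d$ is the measure $-\rho(T')\,dx$ on $\{T'\}\times\T^d$. Smirnov's theorem gives a measure on curves $(T'+\tau,\gamma)$, where $(\tau,\gamma)$ is a path with $\tau(1)=0$. The laws of $\gamma(0)$ and $\gamma(1)$ are $\rho(T')^-$ and $\rho(T')^+$, and $\mu\le\int_0^T|\rho|\,dt\in L^p$. Proposition \ref{p:path} gives $\gamma(1)=\gamma(0)$. Hence $\rho(T')=0$.
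\end{proof}

The rest of the section proves Proposition \ref{p:path}. We write $f_\ell$ for a standard mollification of $f$ at scale $\ell$, and $\NN_\ell(E)$ for the open $\ell$-neighborhood of $E$.

\subsection{Energy and regular orbits}

\begin{lemma}\label{l:energy}
Let $1\le p\le\infty$, $\mu\in L^p$ and $u\in L^{2p'}$. Then, for $\eta$-a.e.\ path, $H$ takes the same value at all of its Lebesgue points on $\gamma$. In particular, if $u\in L^2$, the same holds along a.e.\ orbit of $X$.
\end{lemma}

\begin{proof}
We have $\iint|(H_\ell\circ\gamma)'|\,dt\,d\eta=\int|\nabla H_\ell\cdot u|\,d\mu$. The last integrand tends to $|\nabla H\cdot J\nabla H|=0$ a.e.\ and is dominated by $CU^2\in L^{p'}$. So, along a subsequence, the oscillation of $H_\ell\circ\gamma$ tends to zero for a.e.\ path. For orbits take $p=\infty$.
\end{proof}

\begin{lemma}\label{l:orbit}
For a.e.\ $x$ the orbit $X=X(\cdot,x)$ is $C^1$. It is constant if $u(x)=0$, and $\dot X$ never vanishes if $u(x)\neq0$. Suppose moreover that $I\ni0$ is an interval, $K\ge1$, and
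\begin{equation}\label{K}
K^{-1}\le|\dot X|\le K\ \text{ on }I,\qquad\int_I\MM G(X)\le K,\qquad \MM U(x)\le K.
\end{equation}
Then, whenever $[\sigma,\sigma+\delta]\subset I$ and $|y-X(\sigma)|\le\delta$,
\begin{equation}\label{avg}
\Big|\fint_{B_\delta(y)}u-\dot X(\sigma)\Big|\le C\int_\sigma^{\sigma+\delta}\MM G(X),\qquad \fint_{B_\delta(y)}U\le\frac{\lambda_0}4,
\end{equation}
where $C$ and $\lambda_0\ge1$ depend only on $d$ and $K$.
\end{lemma}

\begin{proof}
Let $X^\ell$ be the flow of $u_\ell$. All the flows preserve measure. Hence, along a subsequence and for a.e.\ $x$, we have $u_\ell(X^\ell)\to u(X)$ and $Du_\ell(X^\ell)\to Du(X)$ in $L^1_{\rm loc}(\R)$. Passing to the limit in the linear equation $\ddot X^\ell=Du_\ell(X^\ell)\dot X^\ell$ gives $\ddot X=Du(X)\dot X$ and $\dot X(0)=u(x)$. This proves the first assertions.

For a.e.\ $\sigma'\in[\sigma,\sigma+\delta]$ the point $X(\sigma')$ is good, and \eqref{pot} gives $|\fint_{B_\delta(y)}u-\dot X(\sigma')|\le C\delta\MM G(X(\sigma'))$. Averaging in $\sigma'$ and using $|\ddot X|\le K\MM G(X)$ yields the first bound in \eqref{avg}. The function $\fint_{B_{2\delta}(\cdot)}U$ is $C^1$, and its gradient is at most $\MM G$. It is therefore at most $K+K^2$ along $X(I)$, which yields the second bound.
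\end{proof}

\subsection{A multiscale estimate for one curve}
Here we write $x=(x_1,\hat x)\in\R\times\R^{d-1}$.

\begin{lemma}\label{l:curve}
Let $w\in W^{1,1}_{\rm loc}(\R^d;\R^{d-1})$ with $|w|\le1$. Let $\gamma$ be an absolutely continuous curve from $x^0$ to $x^*$, with image $\CC$. Let $\KK\subset\CC$ be a Borel set of Lebesgue points of $w$ such that $\hat\gamma'=w(\gamma)\gamma_1'$ a.e.\ on $\gamma^{-1}(\KK)$. Let $Y^\delta$ solve $Y'=w_\delta(x_1,Y)$, $Y(x^0_1)=\hat x^0$. Then
\[
\min\{\delta,|\hat x^*-Y^\delta(x^*_1)|\}\le C\,\HH^1_\infty(\CC\setminus\KK)+C\sum_{\ell=2^{-i}\delta,\ i\ge1}\ell^{2-d}\int_{\NN_{16\ell}(\KK)}|Dw| .
\]
\end{lemma}

\begin{proof}
Put $g_\ell(x):=\sup_{B_{3\ell}(x)}|Dw_\ell|\le C/\ell$ and
\[
F^0_\ell(x,\xi):=|\hat\xi-w_\ell(x)\xi_1|+\ell g_\ell(x)|\xi_1|\le C_0|\xi|,
\]
where $C_0=C_0(d)\ge2$. Let $F_\ell:=F^0_\ell$ for $x\in\NN_{4\ell}(\KK)$, and $F_\ell:=C_0|\xi|$ elsewhere. The \emph{$\ell$-cost} of a curve $\zeta$ is $\int F_\ell(\zeta,\zeta')$. Let $\varphi_\ell(x)$ be the infimum of the $\ell$-costs of curves from $x^0$ to $x$. This function is $C_0$-Lipschitz.

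\emph{Step 1: small scales.} Along a subsequence of the scales $\ell=2^{-i}\delta$, the functions $\varphi_\ell$ converge locally uniformly to some $\varphi$. On $\KK$ we have $w_\ell\to w$ and $\ell g_\ell\to0$. Since $|(\varphi_\ell\circ\gamma)'|\le F_\ell(\gamma,\gamma')$, dominated convergence gives $(\varphi\circ\gamma)'=0$ a.e.\ on $\gamma^{-1}(\KK)$. So $\varphi(\KK)$ is a null set. As $\varphi(\CC)\supset[0,\varphi(x^*)]$, we get $\varphi(x^*)\le C\HH^1_\infty(\CC\setminus\KK)$.

\emph{Step 2: straightening an arc.} Let $\zeta$ be an arc of $\ell$-cost at most $\ell$. Put $e:=\int|\hat\zeta'-w_\ell(\zeta)\zeta_1'|\le\ell$, and note that $\int g_\ell(\zeta)|\zeta_1'|\le1$. Let $Z$ be any solution of $Z'=w_\ell(x_1,Z)$ whose graph meets the arc. As long as $D:=|\hat\zeta-Z(\zeta_1)|<3\ell$, we have
\[
|D'|\le|\hat\zeta'-w_\ell(\zeta)\zeta_1'|+g_\ell(\zeta)|\zeta_1'|D .
\]
By Gr\"onwall's lemma,
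\begin{equation}\label{gron}
D\le\exp(1)\,e<3\ell\quad\text{on the whole arc.}
\end{equation}
Let $\Sigma$ be the supremum, over these $Z$, of the integral of $|Dw_\ell(x_1,Z(x_1))|$ over the range of $\zeta_1$. By \eqref{gron} and the area formula, $\Sigma\le\int g_\ell(\zeta)|\zeta_1'|\le1$.

Let $Z_t$ be the solution through $\zeta(t)$, and let $\bar x_1$ be the final value of $\zeta_1$. Differentiating the flow gives $|\partial_tZ_t(\bar x_1)|\le\exp(\Sigma)\,|\hat\zeta'-w_\ell(\zeta)\zeta_1'|$. So we can join the endpoints of $\zeta$ by the graph of the solution through the initial point, followed by a segment in $\{x_1=\bar x_1\}$ of length at most $e+2\ell\Sigma$. The new arc lies in $\NN_{3\ell}(\zeta)$. We have
\[
|w_\ell-w_{2\ell}|+\ell|Dw_\ell|+\ell g_{2\ell}\le C\ell^{1-d}\int_{B_{8\ell}(\cdot)}|Dw| .
\]
Integrate this along the graphs, each of which takes every value of $x_1$ once. We find that both $\ell\Sigma$ and the integral of $F^0_{2\ell}$ over the graph part are at most $C\ell^{2-d}\int_{\NN_{11\ell}(\zeta)}|Dw|$. Hence the integral of $F^0_{2\ell}$ over the new arc is at most
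\[
e+C\ell^{2-d}\int_{\NN_{11\ell}(\zeta)}|Dw| .
\]

\emph{Step 3: doubling the scale.} Take a curve from $x^0$ to $x^*$ of $\ell$-cost at most $\varphi_\ell(x^*)+\varepsilon$, with $\varepsilon\le\ell$. Cut it into consecutive arcs of cost exactly $\ell$, except for a last arc of cost at most $\ell$. Keep the arcs that miss $\NN_{4\ell}(\KK)$. Their $2\ell$-cost is at most their $\ell$-cost. The other arcs lie in $\NN_{5\ell}(\KK)$, and we replace them as in Step 2. The new arcs lie in $\NN_{8\ell}(\KK)$, where $F_{2\ell}=F^0_{2\ell}$.

Suppose a point is within $11\ell$ of two of the original arcs. Comparison with a straight segment shows that at most $22C_0+1$ arcs lie between them. So the $11\ell$-neighborhoods of the arcs have bounded overlap. Letting $\varepsilon\to0$,
\[
\varphi_{2\ell}(x^*)\le\varphi_\ell(x^*)+C\ell^{2-d}\int_{\NN_{16\ell}(\KK)}|Dw| .
\]
Together with Step 1, this bounds $\varphi_\delta(x^*)$ by the right-hand side of the statement. Finally, if $\varphi_\delta(x^*)<\delta$, then \eqref{gron} gives $|\hat x^*-Y^\delta(x_1^*)|\le3\varphi_\delta(x^*)$.
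\end{proof}

\subsection{Proof of Proposition \ref{p:path}}
In case (a), $\mu$-a.e.\ point is good. In case (b), $U$ is continuous and every point is good. So, for a.e.\ path, $\gamma(t)$ is good for $|\tau'|dt$-a.e.\ $t$. We write $X(\sigma)$ for $X(\sigma,\gamma(0))$.

\emph{Step 1: setup.} Suppose the conclusion fails for a set of paths of positive measure with $u(\gamma(0))\ne0$. Restrict $\eta$ to a suitable subset of these paths of positive measure. We may then assume that, for some $K\ge1$, the law of $\gamma(0)$ has density at most $K$, that $|\tau|\le K$, and that $|\dot X|$, $1/|\dot X|$, $\int_I\MM G(X)$ and $\MM U(\gamma(0))$ are uniformly bounded, where $I$ is a fixed bounded interval containing the $2$-neighborhood of the range of every $\tau$. Enlarging $K$, we have \eqref{K}. From now on constants depend only on $d$, $K$ and $I$.

Let $t_0<1$ be the largest number such that $\gamma=X\circ\tau$ on $[0,t_0]$. Fix $\varepsilon>0$ and put
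\[
\mu_\gamma:=\gamma_\#\big(|\tau'|\one_{[t_0,t_0+\varepsilon]}dt\big),\qquad \mu^\varepsilon:=\int\mu_\gamma\,d\eta\le\mu .
\]
Let $\Gamma$ be the image under $X$ of the $1$-neighborhood of the range of $\tau$. Let $\mu_\gamma^\delta$ be the restriction of $\mu_\gamma$ to the points at distance at most $\delta$ from $\Gamma$. For $\lambda\ge1$ define
\[
W_\lambda(x):=\int_0^{17\delta}\min\Big\{\frac\ell\lambda,\ \mu_\gamma^\delta\big(B_\ell(x)\cap\{U\le\lambda\}\big)\Big\}\frac{d\ell}{\ell^d},
\]
and set
\[
\mathcal Q_\delta:=\int|Du|\,W_{\lambda_0}+\sum_{\lambda=2^i\lambda_0,\ i\ge1}\ \int_{\{\lambda/4<U<\lambda/2\}}|\nabla U|\,W_\lambda .
\]
These quantities depend on the path. We bound $\mathcal Q_\delta$ from below for each path, and from above on average.

\emph{Step 2: a.e.\ path satisfies $\mathcal Q_\delta\ge c\delta$ for all small $\delta$.}
Choose orthonormal coordinates with $\gamma(t_0)=0$ in which $v:=\dot X(\tau(t_0))$ is a positive multiple of $e_1$. For times near $\tau(t_0)$ the orbit is a $C^1$ graph $\hat x=Y(x_1)$ with $|Y'|\le1$. For $t$ near $t_0$ put $D(t):=|\hat\gamma(t)-Y(\gamma_1(t))|$.

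Suppose $D$ vanishes on a right neighborhood of $t_0$. There $\gamma=X\circ\sigma$ with $\sigma$ absolutely continuous and $\sigma(t_0)=\tau(t_0)$. By \eqref{avg}, $u(X(\sigma))=\dot X(\sigma)$ whenever $X(\sigma)$ is good. Thus $\sigma'=\tau'$ a.e., which contradicts the definition of $t_0$. So for small $\delta$ there is a first $t_\delta>t_0$ with $D(t_\delta)=\delta$, and $t_\delta\to t_0$ as $\delta\to0$.

Let $\CC:=\gamma([t_0,t_\delta])$. For small $\delta$ we have $\operatorname{diam}\CC>\delta/2$ and $\HH^1|_\CC\le|u|\,\mu^\delta_\gamma$. Also, by \eqref{avg},
\begin{equation}\label{avg2}
\Big|\fint_{B_\delta(y)}u-v\Big|\le\frac{|v|}4,\qquad\fint_{B_\delta(y)}U\le\frac{\lambda_0}4\qquad\text{for all }y\in\CC .
\end{equation}
Let $E$ be the set of points of $\CC$ that are not good, or where $U>\lambda_0$, or where $|u-v|>|v|/2$. We claim that
\begin{equation}\label{content}
\HH^1_\infty(E)\le C\mathcal Q_\delta .
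\end{equation}
The points of $\CC$ that are not good form an $\HH^1$-null set. For $\lambda=2^i\lambda_0$ with $i\ge1$, let $\nu$ be a Frostman measure on the set $E_\lambda$ of good points of $\CC$ where $\lambda/2<U\le\lambda$. Then $\nu\le C\lambda\,\mu^\delta_\gamma|_{\{U\le\lambda\}}$, and so
\[
\int_{B_\delta(x)}\frac{d\nu(y)}{|x-y|^{d-1}}\le C\int_0^{2\delta}\nu(B_\ell(x))\frac{d\ell}{\ell^d}\le C\lambda W_\lambda(x).
\]
We use Maz'ya's truncation $f:=\min\{(U-\lambda/4)^+,\lambda/4\}$. It equals $\lambda/4$ at $y\in E_\lambda$, while its average on $B_\delta(y)$ is at most $\lambda/8$. Integrating \eqref{pot} against $\nu$ gives
\[
\HH^1_\infty(E_\lambda)\le C\nu(E_\lambda)\le C\int_{\{\lambda/4<U<\lambda/2\}}|\nabla U|\,W_\lambda .
\]
On the rest of $E$ we have $U\le\lambda_0$ and $|u-v|>|v|/2$. The same argument with $f=u$, using \eqref{avg2}, bounds its content by $C\int|Du|W_{\lambda_0}$. This proves \eqref{content}.

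Let $\KK$ be the set of $y\in\CC\setminus E$ such that $\HH^1(B_\ell(y)\cap\CC\setminus E)\ge\ell/2$ for all $\ell\le\delta/4$. Then
\begin{equation}\label{content2}
\HH^1_\infty(\CC\setminus\KK)\le C\HH^1_\infty(E).
\end{equation}
To see this, cover $E$ by balls $B_{r_k}(x_k)$, and let $y\in\CC\setminus\KK$ lie outside all the doubled balls. Take $\ell\le\delta/4$ for which the inequality defining $\KK$ fails. The set $\CC$ meets every sphere about $y$ of radius less than $\ell$. Hence the covering balls that meet $B_\ell(y)$ satisfy $\sum r_k>\ell/4$. Each of them has $r_k<\ell$, so its center lies in $B_{2\ell}(y)$. Vitali's covering lemma, applied to the balls $B_{2\ell}(y)$, gives \eqref{content2}.

Let $w:=\hat\xi/\xi_1$, where $\xi$ is the projection of $u$ onto the closed ball of center $v$ and radius $|v|/2$. Then $|w|\le1$ and $|Dw|\le C|Du|$, and Lemma \ref{l:curve} applies to $\gamma|_{[t_0,t_\delta]}$ and $\KK$. Near $0$ we have $Y'=w(x_1,Y)$ a.e. By \eqref{pot}, $|(Y^\delta-Y)'|\le C\delta\,\MM G(x_1,Y)$ as long as $|Y^\delta-Y|\le\delta$. The function $\MM G(x_1,Y)$ is integrable and $\gamma_1(t_\delta)\to0$, so $|Y^\delta-Y|=o(\delta)$ at $\gamma_1(t_\delta)$. The left-hand side in Lemma \ref{l:curve} is therefore at least $\delta/2$.

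If $\ell\le\delta/2$ and $x\in\NN_{16\ell}(\KK)$, the definition of $\KK$ gives $\mu^\delta_\gamma(B_{17\ell}(x)\cap\{U\le\lambda_0\})\ge\ell/(8\lambda_0)$. So the radii in $[17\ell,34\ell]$ contribute at least $c\ell^{2-d}$ to $W_{\lambda_0}(x)$. Thus the sum in Lemma \ref{l:curve} is at most $C\int|Du|W_{\lambda_0}$. With \eqref{content} and \eqref{content2}, we obtain $\delta\le C\mathcal Q_\delta$.

\emph{Step 3: counting paths through a small ball.}
Fix $x$, $\lambda$ and $\ell\le17\delta$. Let $\mathcal P$ be the set of paths with $\mu^\delta_\gamma(B_\ell(x)\cap\{U\le\lambda\})>0$. The orbit of such a path spends time at least $\delta$, within $I$, in the ball $B:=B_{R\delta}(x)$, where $R:=K+19$. Since the flow preserves measure,
\begin{equation}\label{comp}
\int\!\!\int_I\one_F(X(\sigma))\,d\sigma\,d\eta\le C|F|\qquad\text{for every Borel set }F .
\end{equation}
Taking $F=B$ gives $\eta(\mathcal P)\le C\delta^{d-1}$.

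When $n=d-2$ we improve this bound. Put $c_1:=1/(2K\sqrt d)$. Let $\Omega_\delta$ be the set of $y$ such that $\int_{-2R\delta}^{2R\delta}|D^2H|(y+te_i)\,dt>c_1$ for some $i$. By Chebyshev's inequality, $|\Omega_\delta|=O(\delta^r)=o(\delta)$. Call a path \emph{tame} if its orbit spends time at most $\delta/2$, within $I$, in $\Omega_\delta$. By \eqref{comp}, the measure of the paths that are not tame tends to $0$ with $\delta$.

Almost every path in $\mathcal P$ visits a good point of $B_\ell(x)\cap\{U\le\lambda\}$. By \eqref{lusin}, the values of $H$ at these points lie in an interval $\mathcal J$ of length $C\lambda\ell$. Energy is conserved along paths and orbits, by Lemma \ref{l:energy} in case (a) and by the chain rule in case (b). So the orbit of a tame path in $\mathcal P$ spends time at least $\delta/2$ in
\[
F:=\{y\in B\setminus\Omega_\delta:\ |\nabla H(y)|\ge1/K,\ H(y)\in\mathcal J\}.
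\]
At each point of $F$ we have $|\partial_iH|\ge2c_1$ for some $i$. On almost every line parallel to $e_i$ that contains a set of such points of positive length, $H$ is monotone inside $B$ with slope at least $c_1$ in absolute value. By Fubini's theorem, $|F|\le C\delta^{d-1}|\mathcal J|$. Now \eqref{comp} gives
\[
\eta(\mathcal P\cap\{\text{tame}\})\le C\lambda\ell\,\delta^{d-2}.
\]

\emph{Step 4: the contradiction.}
When $n=d-1$, call every path tame. For both values of $n$, Step 3 gives
\[
\int_{\rm tame}W_\lambda(x)\,d\eta\le C\int_0^\infty\min\big\{(\delta/\ell)^n,\ \MM\mu^\varepsilon(x)\big\}\,d\ell\le C\delta\,\big(\MM\mu^\varepsilon(x)\big)^{1-1/n},
\]
uniformly in $\lambda$. The sets $\{\lambda/4<U<\lambda/2\}$ in the definition of $\mathcal Q_\delta$ are disjoint. Dividing by $\delta$, letting $\delta\to0$ and using Step 2, we find that the total mass of $\eta$ is at most
\[
C\int_{\T^d}G\,(\MM\mu^\varepsilon)^{1-1/n}\,dx .
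\]
The mass of $\mu^\varepsilon$ tends to $0$ with $\varepsilon$. In case (a) with $p>1$, this and $\mu^\varepsilon\le\mu$ give $\MM\mu^\varepsilon\to0$ in $L^p$. The failure of \eqref{range} says that $r'(1-\frac1n)\le p$, so the integral tends to $0$. In the remaining cases $r>n$, that is, $r'(1-\frac1n)<1$, and the weak type $(1,1)$ inequality for measures gives the same conclusion. Hence $\eta=0$, a contradiction.

\emph{Step 5: critical initial points.}
It remains to show, in case (a), that a.e.\ path with $u(\gamma(0))=0$ has constant $\gamma$. Return to the original $\eta$, and restrict it to the paths with $u(\gamma(0))=0$ and $\int|\tau'|\le K$. To a path and a parameter $t$ associate the reversed path
\[
t'\mapsto\big(\tau(t(1-t'))-\tau(t),\ \gamma(t(1-t'))\big).
\]
Let $\tilde\eta$ be the image under this map of $\one_{\{u(\gamma(t))\ne0\}}|\tau'(t)|\,dt\,d\eta$. Its initial law is at most $\mu$, and its occupation measure is at most $K\mu$. By Steps 1--4, $\tilde\eta$-a.e.\ path ends on a nonconstant orbit as in Lemma \ref{l:orbit}. By \eqref{avg}, the averages of $u$ at its endpoint converge to a nonzero vector. But this endpoint is $\gamma(0)$, which almost surely is a Lebesgue point where $u=0$. So $\tilde\eta=0$, which means that $\gamma'=\tau'u(\gamma)=0$ a.e. Since $K$ is arbitrary, the proof is complete. \qed

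\section{Integral curves and loss of energy}

\subsection{Proof of Theorem \ref{t:ode}}
For (i), apply Theorem \ref{t:non} with $(p,r,s)=(1,d-1,2)$ and $T=1$. Given $v$, the superposition principle yields a measure $\eta$ on integral curves of $v$ whose initial law is Lebesgue measure, and
\[
\int\big(H(\gamma(1))-H(\gamma(0))\big)\,d\eta=\int H\,\big(\rho(1)-\rho(0)\big)\,dx<0 .
\]
So curves that lose energy start from a set of positive measure. From almost every point of this set, the orbit of $X$ is another integral curve of $v$, since it conserves $H$ by Lemma \ref{l:energy}.

For (ii), use the construction for $(p,r,s)=(1,d-2,\infty)$ and $T=1$. The functions $\sigma^1$ and $\sigma^2$ of Section \ref{s:torus}, transferred to $\T^d$, are distinct nonnegative solutions. They have the same integrable initial datum, which is supported in $\{\nabla H\ne0\}$. If a.e.\ point of this set were the starting point of only one integral curve of $v$, the superposition principle would give $\sigma^1=\sigma^2$.

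For (iii), suppose that uniqueness fails on a subset of $\{\nabla H\ne0\}$ of positive measure. The pairs $(x,\gamma)$ such that $\gamma$ is an integral curve from $x$ different from $X(\cdot,x)$ form a Borel set. By von Neumann's selection theorem, we can choose such a curve $\gamma_x$ measurably for $x$ in that subset. The image of Lebesgue measure under $x\mapsto(t,\gamma_x(t))_{t\in[0,1]}$ then contradicts case (b) of Proposition \ref{p:path}. \qed

\end{document}
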